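\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}

\title{Optimal Deadline and Overflow Exponents in Wireless Networks, and the Price of Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how fast a scheduler can make the probability of a missed deadline or a buffer overflow decay. The network may be multihop, its channel may fade, and its rate regions are arbitrary compact, convex and coordinate-convex sets. Both many-sources and large-buffer scalings are covered. A family of single-queue cuts gives an exponent $J$ that not even a clairvoyant scheduler can exceed.

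We introduce a gated max-weight scheduler that is online and uses no statistics. For compound Poisson sources, and for Markov traffic and channels with large deadlines or buffers, its exponent tends to $J$ as its resolution is refined. This determines the optimal end-to-end delay exponent. For fractional Brownian traffic with Hurst parameter $H>1/2$, it attains $J/\kappa(H)$, where $\kappa(H)<1.12$ is a normalization of the sharp Hardy--Littlewood--Sobolev constant. No online scheduler can guarantee a smaller factor, even if it knows the statistics. Factors independent of the network are also obtained for many Markov fluid sources and for Gaussian traffic with monotone correlations.
\end{abstract}

\section{Introduction}

Max-weight scheduling stabilizes a network at every load strictly inside its capacity region, without knowing the load \cite{TE}. Applications ask for more: data must meet deadlines and fit into buffers, except with very small probability. Subramanian, Javidi and Kittipiyakul \cite{SJK} studied overflow under max-weight when each queue multiplexes many sources. They obtained a large deviations principle (LDP) for the transient workload with a general rate region, and for the stationary workload with a simplex. Behind such an analysis lies a design question. What is the best exponent that \emph{any} scheduler can achieve, and how much of it is available to a scheduler that sees neither the future nor the statistics?

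We answer this question for multihop networks with fixed routes, fading and general rate regions. Assigning a price to each queue collapses the network to a single queue, which we call a cut. The worst cut bounds the exponent of every scheduler by a number $J$. Our main result is that an online scheduler attains $J/\kappa$, where $\kappa$ depends only on the class of traffic. It does not depend on the number of flows, the routes, the rate regions, the load or the deadlines.

The first consequence is that $\kappa=1$ in the classical regime of Markov inputs and large deadlines. If flow $f$ has end-to-end deadline $Ld_f$, the smallest achievable violation probability is $e^{-LJ+o(L)}$, with
\begin{equation}\label{eq:intro}
J=\inf\Big\{\sum_f d_f\Lambda_f(\Theta_f):\ \theta\ge0,\ \sum_f\Lambda_f(\Theta_f)>\Psi(\theta)\Big\}.
\end{equation}
Here $\Theta_f$ is the total price along route $f$, $\Lambda_f$ is the log moment generating function of the flow, and $\Psi$ describes the effective capacity of the cut. The second consequence concerns long-range dependence. With fractional Brownian traffic, the worst-case ratio between the best clairvoyant and the best online exponents is exactly
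\begin{equation}\label{eq:kappa}
\kappa(H)=2H\,\pi^{3/2-2H}\,\frac{\Gamma(H+1/2)}{\Gamma(H)},\qquad \tfrac12<H<1 .
\end{equation}
This is always less than $1.12$.\footnote{The second derivative of $\log\kappa$ is at most $-1$. At $H=3/4$ its value is $0.1039\ldots$ and its slope is $-0.0977\ldots$, so $\log\kappa<0.109$ throughout.} The third is that $\kappa=2$ suffices for many reversible Markov fluid sources, such as exponential on--off sources, at every deadline and buffer size.

Section~\ref{s:rel} reviews earlier work. Section~\ref{s:model} defines the model and the scheduler, and Section~\ref{s:back} lists the results we quote. The theorems are stated in Section~\ref{s:over} and proved in Section~\ref{s:ana}, with the longer arguments in the appendices. Section~\ref{s:form} evaluates $J$, and Section~\ref{s:conc} discusses what remains open.

As for notation, $\|\cdot\|$ is the Euclidean norm, $|\cdot|_1$ is the $\ell^1$ norm and $\one$ is the all-ones vector. Inequalities, minima and positive parts of vectors are taken coordinatewise. An interval $(s,t]$ is empty if $t\le s$, and $\inf\emptyset=\infty$.

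\section{Related Work}\label{s:rel}

For delay, Stolyar and Ramanan \cite{SR} proved that largest weighted delay first (LWDF) has the optimal exponent at a constant-rate server. Stolyar \cite{St03} extended this to multiclass networks. These models have no fading and no interference between servers. Optimal delay exponents are also known for a downlink with many on--off channels \cite{JGLS}, which is a different scaling. We know of no earlier determination of the optimal delay exponent with random arrivals and general rate regions, even for one hop.

For backlog, much is known when buffers are large and inputs are short-range dependent. Subramanian \cite{Su} proved an LDP for max-weight. Stolyar \cite{St08} proved that the exponential rule is optimal for the longest weighted queue, and the total backlog is treated in \cite{SdV,LV}. Venkataramanan and Lin \cite{VL10,VL13} showed that minimizing the drift of a Lyapunov function is optimal for overflow of that function, and \cite{VLYS} treats end-to-end backlog. In this regime our result for buffers is close to known ones. It is weaker than \cite{St08,SdV,LV} in one respect: those papers prove that one fixed rule is optimal, whereas we send a parameter to a limit, as \cite{VL10} does.

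With many sources or long-range dependence, the literature mostly evaluates a given discipline \cite{BD,Wi,No,SJK}. The cost of a path is then in general not an integral of a local cost, which is the property behind the optimality proofs above.

Several ingredients are borrowed. Our scheduler combines the LWDF order \cite{SR} with back-pressure \cite{TE}. It keeps the backlog at the sources, an idea present in \cite{VLYS}, and its padding resembles Neely's persistent-service queues \cite{Ne}. Charging a cost for each unit increase of a scalar level comes from \cite{St08,VL13}. The Hardy--Littlewood--Sobolev inequality was applied to fractional Wiener integrals in \cite{MMV}. Our estimate for general Gaussian traffic is in the spirit of the capacitary inequalities of Maz'ya and Hansson \cite{Ha}.

\section{Problem Formulation}\label{s:model}

\subsection{Network and Objective}

Time is continuous and work is divisible. There are $F$ flows. Flow $f$ follows a fixed route of $K_f$ hops and has a first-in first-out queue $(f,j)$ in front of hop $j$. Put $K=\sum_fK_f$. The channel state $\sigma(t)$ takes finitely many values. In state $s$, the service rates of the $K$ queues must lie in a nonempty compact convex set $\RR_s\subset[0,C]^K$. This set is coordinate-convex: $0\le r'\le r\in\RR_s$ implies $r'\in\RR_s$.

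Flow $f$ brings work $A_f(s,t]\ge0$ during $(s,t]$. We call $\sigma,A_1,\dots,A_F$ the \emph{inputs}. They are defined on the whole real line, and their laws depend on a scale parameter $L$, which we usually omit.

The network starts empty at time $0$. A \emph{schedule} consists of absolutely continuous cumulative transmissions $D_{f,j}$ with $D(0)=0$, $\dot D(t)\in\RR_{\sigma(t)}$ almost everywhere, and $D_{f,j}\le D_{f,j-1}$, where $D_{f,0}(t)=A_f(0,t]$. The workload of flow $f$ is $W_f=D_{f,0}-D_{f,K_f}$. We treat two notions of \emph{failure at time $t$}.
\begin{itemize}
\item[(D)] Deadlines $d_f>0$ are given, and $D_{f,K_f}(t)<A_f(0,t-d_f]$ for some $f$.
\item[(B)] A norm $c$ on $\R^F$, nondecreasing on $\R_+^F$, is given, and $c(W(t))>1$.
\end{itemize}
Weighted $\ell^\infty$ and $\ell^1$ norms in (B) describe separate and shared buffers.

A \emph{scheduler} $\pi$ assigns, for each $L$, a schedule to each realization of the inputs. It may use independent randomization, and in general it is clairvoyant. It is \emph{online} if the schedule up to time $t$ does not depend on inputs after $t$. Its exponent is
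\[
\EE(\pi)=\liminf_{L\to\infty}-\frac1L\log\ \limsup_{t\to\infty}P(\text{failure at time }t).
\]

\subsection{Cuts}

For prices $\theta\in\R^K_+$, put $\Theta_f=\sum_j\theta_{f,j}$ and $h_s(\theta)=\max_{r\in\RR_s}\ip\theta r$. For a probability vector $p$ on the channel states, put $h_p=\sum_sp_sh_s$ and
\[
\CC_p(\gamma)=\{u\in\R_+^F:\ \ip\Theta u\le h_p(\theta)+\gamma|\theta|_1\ \text{ for all }\theta\in\R_+^K\}.
\]
Thus $\CC_p:=\CC_p(0)$ is the capacity region for flow rates when the states have frequencies $p$. A vector is \emph{strictly inside} $\CC_p$ if it lies in $\CC_p(\gamma)$ for some $\gamma<0$.

Let $T>0$. Under (D), set $T_f=(T-d_f)^+$ and $\beta(\theta)=0$. Under (B), set $T_f=T$ and $\beta(\theta)=\max\{\ip\Theta w:w\ge0,\ c(w)\le1\}$. Define the \emph{cut-set exponent} $J$ by
\begin{align*}
Z_{T,\theta}&=\sum_f\Theta_fA_f(0,T_f]-\int_0^Th_{\sigma(t)}(\theta)\,dt-\beta(\theta),\\
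J&=\inf_{T>0,\ \theta\ge0}\ \limsup_{L\to\infty}-\frac1L\log P(Z_{T,\theta}>0).
\end{align*}

\subsection{Gated Max-Weight}

The scheduler $\pi_\eps$ has a resolution $\eps\in(0,1)$. Put $\delta=\eps^5$, and call $((n-1)\delta,n\delta]$ frame $n$. Arriving work waits at its source until a gate admits it at the end of a frame. Let $Y_n\in\R_+^K$ be the admitted work in the queues just after the admission at time $n\delta$. The gate also computes a \emph{level} $z_n\ge0$. Initially $Y_0=0$ and $z_0=0$.

\emph{Transmission.} In frame $n$, use the weights $w_{f,j}=(Y_{f,j}-Y_{f,j+1})^+$, where $Y=Y_{n-1}$ and $Y_{f,K_f+1}=0$. At time $t$, offer the maximizer of $\ip wr$ over $\RR_{\sigma(t)}$ of least norm. By coordinate-convexity it vanishes wherever $w$ does. Each queue uses its offered rate until it has sent the admitted work it held at the start of the frame. Call the resulting vector $Y_n'$. For $u\in\R^F_+$, let $Y_n'+u$ denote the result of adding $u_f$ to queue $(f,1)$ for each $f$.

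\emph{Admission.} A level $z\ge0$ is \emph{feasible} if some admission $u$ that is \emph{adequate for $z$} satisfies
\begin{equation}\label{eq:gate}
\|Y_n'+u\|\le\eps^2(1+z).
\end{equation}
Let $z_n$ be the least feasible level, and admit the corresponding $u$ of least norm. Adequacy depends on the criterion.
\begin{itemize}
\item[(D)] Add $\eps\delta$ units of dummy work to each flow in each frame. Give both the real and the dummy work of a frame time stamps spread uniformly over that frame, preserving the order of arrival. All queues serve in stamp order. The adequate admission consists of all waiting work of each flow $f$ with stamp at most $n\delta-d_fz$.
\item[(B)] Let $X_n'\in\R_+^F$ be the waiting work. An admission $u$ is adequate if $0\le u\le X_n'$ and $c(X_n'-u)\le z$. Write $X_n$ for the work left waiting.
\end{itemize}
Large levels are feasible with $u=0$, and the least one exists by continuity and compactness. Under (D), let $s_n^f$ be the stamp up to which flow $f$ has been admitted. Then $s_0^f=0$ and
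\begin{equation}\label{eq:pointer}
s_n^f=\max\{s^f_{n-1},\ n\delta-d_fz_n\}\le n\delta .
\end{equation}
Discarding the dummy transmissions leaves a valid schedule. The scheduler is online, and it uses neither $L$ nor the laws of the inputs.

\section{Background and Preliminaries}\label{s:back}

All LDPs have speed $L$. We use the theorems of Cram\'er and G\"artner--Ellis, the contraction principle, and the additivity of good rate functions for independent random vectors \cite{DZ}. We also need three further results.

\begin{fact}[Generalized Schilder theorem \cite{DS}]\label{f:sch}
If $G$ is a centered Gaussian element of a separable Banach space, then $G/\sqrt L$ satisfies an LDP with a good rate function, equal to half the squared Cameron--Martin norm.
\end{fact}

\begin{fact}[Lieb \cite{Li}]\label{f:lieb}
For $1/2<H<1$ and nonnegative $\phi\in L^{1/H}(\R)$,
\[
H(2H-1)\iint\phi(s)\phi(t)|s-t|^{2H-2}\,ds\,dt\le\kappa(H)\,\|\phi\|_{1/H}^2 ,
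\]
and the constant \eqref{eq:kappa} is the smallest possible.
\end{fact}

The left side is the variance of $\int\phi\,dG$ for standard fractional Brownian motion $G$.

\begin{fact}[Maximal ergodic inequality \cite{Du}]\label{f:max}
If $\chi_1,\chi_2,\dots$ is stationary and nonnegative and $a>0$, then $P(\sup_kk^{-1}\sum_{j\le k}\chi_j\ge a)\le E\chi_1/a$.
\end{fact}

\section{Assumptions and Overview of the Results}\label{s:over}

\subsection{Assumptions on the Inputs}

Number the inputs $i=0,\dots,F$, with $0$ for the channel. For a frame length $\delta$, the \emph{average} of flow $f$ in frame $k$ is $a_k^f=A_f((k-1)\delta,k\delta]/\delta$. The average of the channel is the vector $p_k$ of the fractions of the frame spent in each state.

\begin{assumption}\label{a:ldp}
For each $L$ the inputs are independent and stationary, and $\sup_LE[A_f(0,1]^2]<\infty$. For all $\delta>0$ and $N\ge1$, the averages of input $i$ in frames $1,\dots,N$ satisfy an LDP with a good rate function $I^i_{\delta,N}$.
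\end{assumption}

Write $I_{\delta,N}=\sum_iI^i_{\delta,N}$ for the joint rate function. The cost of an average at least as bad as a given one over a time $\tau>0$ is
\[
e_f(a;\tau)=\inf_{a'\ge a}I^f_{\tau,1}(a'),\qquad
e_0(p;\tau)=\sup_{\theta\ge0}\ \inf\{I^0_{\tau,1}(p'):h_{p'}(\theta)\le h_p(\theta)\}.
\]

\begin{assumption}[Stability]\label{a:stab}
Each $e_f(\cdot;\tau)$ is convex. There are rates $\mu_f>0$ such that $e_f(\mu_f;\tau)=0$ for all $\tau$, and $e_f(a;\tau)\to\infty$ as $\tau\to\infty$ for each $a>\mu_f$. For some $\eta\in(0,1/2]$, we have $\inf_{p\in\BB}e_0(p;\tau)\to\infty$ as $\tau\to\infty$, where $\BB$ is the closed set
\[
\BB=\{p:\ h_p(\theta)\le\ip\Theta\mu+4\eta\ \text{ for some }\theta\ge0\text{ with }|\theta|_1=1\}.
\]
\end{assumption}

For $b\ge0$, let $\ell_i^b(x)=\sup_{\tau>0}(e_i(x;\tau)-b)^+/\tau$. This is the least running cost for which
\begin{equation}\label{eq:affine}
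e_i(x;\tau)\le b+\tau\,\ell_i^b(x)\qquad\text{for all }\tau>0 .
\end{equation}
The last assumption says that a time-varying deviation is not much cheaper than this affine description of constant deviations suggests.

\begin{assumption}[$\kappa$-regularity]\label{a:reg}
For some $\kappa\ge1$ and all $i,\delta,N,x_1,\dots,x_N$,
\[
\inf_{b\ge0}\Big\{b+\delta\sum_{k=1}^N\ell_i^b(x_k)\Big\}\le\kappa\,I^i_{\delta,N}(x_1,\dots,x_N).
\]
\end{assumption}

Since work is nonnegative, we define Gaussian traffic through a running maximum. Let $\rho\ge0$ be even, locally integrable, nonincreasing and not identically zero on $(0,\infty)$, and $O(t^{-\alpha})$ at infinity for some $\alpha>0$. Let $G$ be a continuous centered Gaussian process with stationary increments, $G(0)=0$ and variance function $V(\tau)=\int_0^\tau\!\int_0^\tau\rho(s-t)\,ds\,dt$. A \emph{Gaussian flow} of rate $\mu>0$ is given by the increments of
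\[
t\mapsto\sup_{s\le t}\big(\mu s+G(s)/\sqrt L\big).
\]
It is \emph{fractional Brownian} if $\rho(t)$ is a multiple of $|t|^{2H-2}$. We will see in \eqref{eq:egauss} that the running maximum leaves the usual Gaussian cost $e_f$ unchanged.

\begin{prop}\label{p:ex}
The following inputs satisfy their parts of Assumptions~\ref{a:ldp}--\ref{a:reg}. All Markov chains are finite, irreducible and stationary, and all flows have positive mean.
\begin{enumerate}
\item[(a)] With $\kappa=1$: a constant-rate flow; the average of $L$ i.i.d.\ compound Poisson flows whose jobs have a finite exponential moment; the rescaling $A(0,Lt]/L$ of a Markov-modulated fluid or Poisson flow; and a Markov channel $\sigma(Lt)$ with stationary law $\varpi$, if $\mu$ is strictly inside $\CC_\varpi$.
\item[(b)] With $\kappa=1$: a channel whose law does not depend on $L$, if every state can persist arbitrarily long with positive probability and $\mu$ is strictly inside the capacity region of every state. This includes a fixed rate region.
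\item[(c)] With $\kappa=\kappa(H)$: a fractional Brownian flow with $1/2<H<1$.
\item[(d)] With $\kappa=32$: every Gaussian flow as defined above.
\item[(e)] With $\kappa=2$: the average of $L$ i.i.d.\ fluid sources, each modulated by a reversible Markov chain.
\item[(f)] With the larger of their two constants: the sum of two independent flows that satisfy the assumptions.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:ex}.
\end{IEEEproof}

\subsection{Main Results: An Overview}

Each theorem holds for both (D) and (B). The first is an elementary converse.

\begin{thm}\label{t:cut}
If the inputs are jointly stationary, every scheduler, online or not, has $\EE(\pi)\le J$.
\end{thm}

\begin{thm}\label{t:main}
Under Assumptions~\ref{a:ldp}--\ref{a:reg}, gated max-weight satisfies
\[
\liminf_{\eps\downarrow0}\EE(\pi_\eps)\ge J/\kappa .
\]
\end{thm}

By a diagonal argument, letting $\eps$ decrease slowly enough with $L$ gives an online scheduler with exponent at least $J/\kappa$. When $\kappa=1$, the optimal exponent is therefore exactly $J$, and seeing the future does not improve it. With fractional Brownian flows we may take $\kappa=\max_f\kappa(H_f)$, so more than $89\%$ of the clairvoyant exponent is attained online. The remaining loss cannot be avoided.

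\begin{thm}\label{t:sharp}
Let $1/2<H<1$ and $0<\kappa'<\kappa(H)$. There is a single-hop network that satisfies Assumptions~\ref{a:ldp}--\ref{a:reg} with $\kappa=\kappa(H)$ and has a clairvoyant scheduler $\pi^*$ with $0<\EE(\pi^*)<\infty$ and
\[
\EE(\pi)\le\EE(\pi^*)/\kappa'\qquad\text{for every online scheduler }\pi .
\]
Its inputs are one fractional Brownian flow, some constant-rate flows and a channel of type (b).
\end{thm}

\section{Analysis: Bounds on the Exponent}\label{s:ana}

\subsection{The Cut-Set Bound}

\begin{IEEEproof}[Proof of Theorem~\ref{t:cut}]
Suppose there is no failure at a time $t\ge T$. During $(t-T,t]$, every hop of flow $f$ has then carried at least $A_f(t-T,t-d_f]$ under (D), and at least $A_f(t-T,t]-W_f(t)$ under (B). Multiply by $\theta_{f,j}$ and sum. Since $\ip\theta{\dot D}\le h_\sigma(\theta)$, and $\ip\Theta{W(t)}\le\beta(\theta)$ under (B), the shift of $Z_{T,\theta}$ to this window is nonpositive. Hence $P(\text{failure at }t)\ge P(Z_{T,\theta}>0)$.
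\end{IEEEproof}

We will bound $J$ from above through the following lemma.

\begin{lem}\label{l:cut}
If $0\le\tau_f\le T_f$ and $\sum_f\Theta_f\tau_fa^f>Th_p(\theta)+\beta(\theta)$, then
\[
J\le e_0(p;T)+\sum_{f:\tau_f>0}e_f(a^f;\tau_f).
\]
\end{lem}
\begin{IEEEproof}
Take any $\hat a^f\ge a^f$ and any $\hat p$ with $h_{\hat p}(\theta)\le h_p(\theta)$. If the average of flow $f$ on $(0,\tau_f]$ is close to $\hat a^f$ whenever $\tau_f>0$, and that of the channel on $(0,T]$ is close to $\hat p$, then $Z_{T,\theta}>0$. Apply independence and the LDP lower bound, and optimize over $\hat a$ and $\hat p$.
\end{IEEEproof}

\subsection{The Exponent of Gated Max-Weight}

Here and in Appendices~\ref{app:basic}--\ref{app:ret}, the three assumptions hold, $\delta=\eps^5$, and $\eps$ is small. The threshold for $\eps$ and the constants $c_0,c_1,\dots$ depend only on the network, the failure criterion, $\mu$ and $\eta$. Put $\eps'=\eps/\min_f\mu_f$.

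The first lemma says that the gate can pass any traffic that the capacity region of the frame could carry.

\begin{lem}\label{l:drift}
\begin{enumerate}
\item[(i)] If $u/\delta\in\CC_{p_n}(\eps^3)$, then $\|Y_n'+u\|\le\eps^2(1+z_{n-1}+\sqrt\eps\,\delta)$.
\item[(ii)] If $u/\delta\in\CC_{p_n}(-\eta)$, then $\|Y_n'+u\|\le\eps^2(1+z_{n-1}-\delta)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:fail}
A failure at time $t$ implies $z_n\ge1-c_1\eps$, where $n=\lfloor t/\delta\rfloor$ under (D) and $n=\lceil t/\delta\rceil$ under (B).
\end{lem}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{app:basic}.
\end{IEEEproof}

The central step is a lower bound on the cost of raising the level. It also covers nearby inputs, which is why we need no continuity of the scheduler.

\begin{lem}\label{l:key}
Consider a run of $\pi_\eps$ with $z_m=0$ and $z_{m+N}\ge q+\sqrt\eps\,N\delta$, where $0<q\le1$. Let $(\tilde p_k,\tilde a_k)_{m<k\le m+N}$ be any averages with $C|\tilde p_k-p_k|_1\le\eps^3/2$ and $|\tilde a^f_k-a_k^f|\le\eps^3/2$ for all $k,f$. Then
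\[
I_{\delta,N}(\tilde p,\tilde a)\ge\frac{qJ}{(1+\eps')\kappa}.
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:key}. A frame in which the level rises at speed $v$ exhibits a cut with horizon about $1/v$. The affine bound \eqref{eq:affine} lets us add up frames with different cuts and different horizons.
\end{IEEEproof}

Let $N_n=n-\max\{m\le n:z_m=0\}$. The last lemma reduces the infinite horizon to a finite one.

\begin{lem}\label{l:ret}
For each $\alpha>0$ there is $T_0<\infty$, independent of $\eps$, such that
\[
\limsup_{L\to\infty}\frac1L\log\sup_nP(N_n\delta\ge T_0)\le-\alpha .
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:ret}. Fact~\ref{f:max} takes the place of a mixing condition.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
Fix $\alpha$ and its $T_0$. Let $\eps$ be so small that $q=1-c_1\eps-\sqrt\eps\,T_0$ is positive. For $1\le N<T_0/\delta$, let $S_N$ be the set of sequences of averages that occur in frames $m+1,\dots,m+N$ of some run, for some $m$ with $z_m=0$ and $z_{m+N}\ge1-c_1\eps$. This set does not depend on $L$. By Lemma~\ref{l:key}, $I_{\delta,N}\ge qJ/((1+\eps')\kappa)$ on its closure.

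Suppose a failure occurs at time $t$, and take $n$ from Lemma~\ref{l:fail}. Either $N_n\delta\ge T_0$, or the averages in frames $n-N+1,\dots,n$ lie in $S_N$ for one of finitely many $N$. Lemma~\ref{l:ret}, stationarity and the LDP upper bound control these events uniformly in $t$, and give
\[
\EE(\pi_\eps)\ge\min\Big\{\alpha,\ \frac{qJ}{(1+\eps')\kappa}\Big\}.
\]
Let $\eps\downarrow0$ and then $\alpha\to\infty$.
\end{IEEEproof}

\subsection{Sharpness of the Constant}\label{s:sharp}

We build a network in which an online scheduler must carry backlog through a sequence of bottlenecks, while a clairvoyant one discards it between them.

Let $G$ be standard fractional Brownian motion. Step functions are dense in $L^{1/H}$, and the inequality in Fact~\ref{f:lieb} is invariant under translations and dilations. So there are $N$, $\iota\in(0,1)$ and $\phi_1,\dots,\phi_N>0$ such that the function $\phi$, equal to $\phi_j$ on $\Delta_j=(j-1,j-\iota]$ and to zero elsewhere, satisfies
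\[
\int\phi^{1/H}=1,\qquad V_\phi:=\operatorname{Var}\int\phi\,dG>\kappa' .
\]
Put $g=H/(1-H)$ and $g_j=g\phi_j^{1/H}$. Then
\begin{equation}\label{eq:g}
\sum_jg_j|\Delta_j|=g,\qquad\inf_{u>0}\frac{(1+gu)^2}{u^{2H}}=(1+g)^2 .
\end{equation}
Choose $\zeta\in(0,1)$ small and an integer $M\ge2$ large, so that with $\zeta'=\zeta(1+N+2\sum_j\phi_j)$,
\begin{equation}\label{eq:ratio}
(1-1/M)^2(1+g)^2\ge\kappa'(1+g+\zeta')^2/V_\phi .
\end{equation}
Then take $C_*\ge1+\max_jg_j/\phi_j$ so large that $\inf_{T>0}(\zeta+(C_*-1)T)^2/T^{2H}\ge(1+g)^2$. Put $\nu=2C_*(1+\max_j\phi_j)$ and $C=2\nu/\iota$.

Flow $*$ is the Gaussian flow of rate $1$ built from $G$. Each leaf of the $M$-ary tree of depth $N$ is a flow of constant rate $\nu$; a leaf counts as lying below itself. Every state requires $r_*\le C_*$ and $r_i\le C$ for all leaves $i$. There are two kinds of state.
\begin{itemize}
\item The \emph{load} state of a node at depth $j-1<N$ also requires $\phi_jr_*+\bar r\le\phi_j+\nu+g_j$, where $\bar r$ is the mean service rate of the leaves below the node.
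\item The \emph{flush} state of a non-root node also requires $r_i\le\nu+\zeta$ for the leaves below the node.
\end{itemize}
The channel moves in stages. A stage that starts at a node has length $n\ge1$ with probability $2^{-n}$, and picks a uniformly random child. All these choices are independent. The stage spends time $(1-\iota)n$ in the load state of the node, and then $\iota n$ in the flush state of the child. The next stage starts at the child, or at the root if the child is a leaf. We use the stationary version of this process, which is of type (b).

Under (D), take $d_*=\zeta/C_*$ and $d_i=1/\nu$. Under (B), take $c(w)=\max\{|w_*|/\zeta,\max_i|w_i|\}$. In both cases a leaf causes a failure exactly when its workload exceeds $1$.

\begin{lem}\label{l:off}
Some clairvoyant scheduler $\pi^*$ has $\EE(\pi^*)\ge(1-1/M)^2(1+g)^2/2$.
\end{lem}
\begin{lem}\label{l:on}
Every online scheduler has $\EE(\pi)\le(1+g+\zeta')^2/(2V_\phi)$.
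\end{lem}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{app:sharp}.
\end{IEEEproof}

The cut that prices only flow $*$ has a finite exponent, so $\EE(\pi^*)<\infty$. Theorem~\ref{t:sharp} now follows from \eqref{eq:ratio} and Proposition~\ref{p:ex}.

\section{Markov and Gaussian Inputs: Explicit Exponents}\label{s:form}

\subsection{Markov Inputs}

Let the flows and the channel be the rescaled Markov inputs of Proposition~\ref{p:ex}(a). In unscaled units, the deadlines are $Ld_f$ and overflow means $c(W)>L$. For the unscaled inputs, define
\[
\Lambda_f(y)=\lim_{t\to\infty}\frac1t\log Ee^{yA_f(0,t]},\qquad
\Psi(\theta)=-\lim_{t\to\infty}\frac1t\log Ee^{-\int_0^th_{\sigma(s)}(\theta)ds}.
\]
Both are computed from Perron eigenvalues of finite matrices.

\begin{prop}
Put $\Pi(\theta)=\sum_fd_f\Lambda_f(\Theta_f)$ under (D), and $\Pi(\theta)=\beta(\theta)$ under (B). The optimal online and clairvoyant exponents both equal
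\[
J=\inf\Big\{\Pi(\theta):\ \theta\ge0,\ \sum_f\Lambda_f(\Theta_f)>\Psi(\theta)\Big\}.
\]
In particular, \eqref{eq:intro} holds.
\end{prop}
\begin{IEEEproof}
Since $\kappa=1$, only the formula needs proof. Call its right side $J'$. Fix $\theta\ne0$ and let $\psi(\gamma)=\sum_f\Lambda_f(\gamma\Theta_f)-\Psi(\gamma\theta)$. This function is convex, with $\psi(0)=0$ and $\psi'(0)<0$. The limiting log moment generating function $\Phi_T$ of $Z_{T,\theta}$ is finite and differentiable on $\R$. For $\gamma\ge0$,
\[
\Phi_T(\gamma)=\sum_fT_f\Lambda_f(\gamma\Theta_f)-T\Psi(\gamma\theta)-\gamma\beta(\theta)\ge T\psi(\gamma)-\Pi(\gamma\theta).
\]
Equality holds under (B), and under (D) if $\Theta_f=0$ whenever $d_f>T$.

To prove $J\ge J'$, we may assume equality: setting the prices of flows with $d_f>T$ to zero only enlarges $\{Z_{T,\theta}>0\}$, and this event is empty for $\theta=0$. By Chernoff's bound, its exponent is at least $\Pi(\gamma\theta)-T\psi(\gamma)$ for every $\gamma\ge0$. If $\psi$ has a positive root, it is positive beyond that root, so the bound at the root is at least $J'$. Otherwise $\psi\le0$, and the bound tends to infinity with $\gamma$.

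Conversely, suppose $\psi(1)>0$, so that $\psi'(1)>0$. The function $T\mapsto\Phi_T'(1)$ is continuous, is nonpositive at $T=0$, and tends to infinity. Given $\zeta>0$, choose $T$ with $\Phi_T'(1)=\zeta$. The G\"artner--Ellis lower bound at the point $\zeta$ gives $J\le\zeta-\Phi_T(1)\le\zeta+\Pi(\theta)$.
\end{IEEEproof}

\subsection{Gaussian Inputs}

Take Gaussian flows with variance functions $V_f$, and one rate region with support function $h$ and $\mu$ strictly inside its capacity region. Minimizing the quadratic costs \eqref{eq:egauss} over the half-space of each cut gives
\[
J=\inf_{T>0,\ \theta\ge0,\ \theta\ne0}\frac{\big(Th(\theta)+\beta(\theta)-\sum_f\Theta_f\mu_fT_f\big)^2}{2\sum_f\Theta_f^2V_f(T_f)},
\]
where a zero denominator gives $\infty$. For fractional Brownian flows, with possibly different Hurst parameters, the optimal online and clairvoyant exponents both lie in $[J/1.12,\,J]$.

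\section{Concluding Remarks}\label{s:conc}

Single-queue cuts determine the best deadline and overflow exponents of a wireless network exactly for the inputs (a) and (b), and up to a factor independent of the network for the other classes considered. For fractional Brownian traffic, that factor is the exact worst-case price of scheduling online.

The constants $2$ and $32$ are not claimed to be sharp. Our model lets the scheduler act on a time scale much shorter than the deadlines, so it does not cover deadlines of a few slots, and we make no claim about the exponent of ungated max-weight. Dependent flows, adaptive routing, and the regularity of on--off sources with heavy-tailed periods remain to be studied.

\appendices

\section{Proof of Proposition~\ref{p:ex}}\label{app:ex}

Stationarity and the moment bound are immediate in each case. We drop the index of the input.

\emph{(a)} Cram\'er's theorem or the G\"artner--Ellis theorem gives $I_{\delta,N}(x)=\delta\sum_k\varphi(x_k)$, where $\varphi$ is a good convex rate function that vanishes only at the mean. Hence $e(x;\tau)=\tau e(x;1)\le\tau\varphi(x)$, and $b=0$ gives $\kappa=1$. Stability of the flows follows. For the channel, choose $\eta$ with $\mu\in\CC_\varpi(-5\eta)$. If $\theta$ witnesses $p\in\BB$ and $h_{p'}(\theta)\le h_p(\theta)$, then $h_{p'}(\theta)\le h_\varpi(\theta)-\eta$, so $|p'-\varpi|_1\ge\eta/C$. Thus $\inf_\BB e(\cdot;1)>0$.

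\emph{(b)} The rate function is zero on the support of the law of the averages and infinite elsewhere. For each $\theta$, staying in a state that minimizes $h_s(\theta)$ has zero cost, so $e\equiv0$. For small $\eta$, the set $\BB$ is empty.

\emph{(c)} We begin with facts valid for every Gaussian flow. Let $\Omega$ be the Banach space of continuous $\omega$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$, normed by $\sup_t|\omega(t)|/(1+|t|)$. The decay of $\rho$ and the Borel--Cantelli lemma put $G$ in $\Omega$. The map $\omega\mapsto\sup_{s\le t}(\mu s+\omega(s))$ is continuous on $\Omega$. So the LDP follows from Fact~\ref{f:sch} by contraction.

Fix $a_1,\dots,a_N$ with $I=I_{\delta,N}(a)<\infty$. Let $x(t)=(a_k-\mu)^+$ on frame $k$, and $x=0$ outside these frames. If a path $\omega$ produces $a_k>\mu$, then $\omega$ increases by at least $\delta(a_k-\mu)$ on a subinterval of frame $k$. Apply the Cauchy--Schwarz inequality in the Cameron--Martin space to a nonnegative combination of these increments. Since $\rho\ge0$, enlarging the subintervals to whole frames increases the variance. Therefore
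\begin{equation}\label{eq:cs}
\Big(\int\phi x\Big)^2\le2I\iint\phi(s)\phi(t)\rho(s-t)\,ds\,dt
\end{equation}
for every $\phi\ge0$ that is constant on frames. Taking $N=1$ gives the lower bound in
\begin{equation}\label{eq:egauss}
e(a;\tau)=\frac{\tau^2((a-\mu)^+)^2}{2V(\tau)} .
\end{equation}
Equality holds because the optimal Gaussian path, a nonnegative multiple of $\operatorname{Cov}(G(\cdot),G(\tau))$, is nondecreasing and so is unaffected by the running maximum. Stability follows from $V(\tau)/\tau^2\to0$.

Now let $V(\tau)=\varsigma\tau^{2H}$. Put $r=1/(1-H)$, $\gamma=2-2H\in(0,1)$ and $S=\int x^r$. If $S=0$, take $b=0$. Otherwise, \eqref{eq:cs} with $\phi=x^{r-1}$ and Fact~\ref{f:lieb} give $S^\gamma\le2\varsigma\kappa(H)I$. By concavity of $y\mapsto y^\gamma$,
\[
2\varsigma\,e(a;\tau)=\big(\tau((a-\mu)^+)^r\big)^\gamma\le(1-\gamma)S^\gamma+\gamma S^{\gamma-1}\tau((a-\mu)^+)^r .
\]
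With $b=(1-\gamma)S^\gamma/(2\varsigma)$ we obtain $b+\delta\sum_k\ell^b(a_k)\le S^\gamma/(2\varsigma)\le\kappa(H)I$.

\emph{(d)} Put $y(\tau)=V(\tau)/\tau^2=\int_{-1}^1(1-|t|)\rho(\tau t)\,dt$. This function is continuous, positive and nonincreasing, and tends to zero. Moreover, $\tau y(\tau)=\int(1-|t|/\tau)^+\rho(t)\,dt$ is nondecreasing and is at least $\frac12\int_{|t|\le\tau/2}\rho$.

Choose $\delta=u_0<u_1<\cdots$ with $y_k:=y(u_k)=4^{-k}y(\delta)$. Let $x^*$ be the left-continuous nonincreasing rearrangement of $x$ on $(0,\infty)$, and put $x_k=x^*(u_k)$. For each of the finitely many $k$ with $x_k>0$, let $\phi_k$ be the uniform probability density on $\{x\ge x_k\}$. It is constant on frames and at most $1/u_k$. Hence, for $j\le k$,
\[
\iint\phi_j(s)\phi_k(t)\rho(s-t)\,ds\,dt\le\frac1{u_k}\int_{|t|\le u_k/2}\rho\le2y_k .
\]
Using $\phi_k$ in \eqref{eq:cs} gives $x_k^2\le4Iy_k$. Next use $\phi=\sum_k(x_k/y_k)\phi_k$, and put $S=\sum_kx_k^2/y_k$. This gives
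\[
S^2\le4I\sum_{j,k}2^{-|j-k|}\frac{x_j}{\sqrt{y_j}}\frac{x_k}{\sqrt{y_k}}\le12IS .
\]

Take $b=8I$, and let $a\le\mu+x_k$. For $\tau\le u_{k+1}$ we have $e(a;\tau)\le2x_k^2/y_k\le b$. For larger $\tau$ we have $e(a;\tau)/\tau\le2x_k^2/(y_ku_{k+1})$. The last quantity therefore bounds $\ell^b(a)$. Since $x^*\le x_0$ on $(0,u_1]$ and $x^*\le x_k$ on $(u_k,u_{k+1}]$, we conclude that $b+\delta\sum_k\ell^b(a_k)\le8I+2S\le32I$.

\emph{(e)} Let the chain have generator $Q$ and stationary law $\varpi$. By Cram\'er's theorem, its occupation vectors $\nu_1,\dots,\nu_N$ in the frames, averaged over the sources, satisfy an LDP with a good convex rate function $\hat I_{\delta,N}$. The averages $a_k$ are linear images of the $\nu_k$, which gives their LDP and the convexity of $e$.

Let $\mathrm{Ent}(\nu)$ be the entropy of $\nu$ relative to $\varpi$. With $\psi=\sqrt{\nu/\varpi}$, let $\mathcal D(\nu)=\sum_{i\ne j}\varpi_iQ_{ij}(\psi_i^2-\psi_i\psi_j)$. This Donsker--Varadhan functional is the Legendre transform of the top eigenvalue $\lambda(U)$ of $Q+\operatorname{diag}U$. By reversibility, $e^{\delta(Q+\operatorname{diag}U)}$ has norm $e^{\delta\lambda(U)}$ on $L^2(\varpi)$. So for one source,
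\[
Ee^{\delta\sum_k\ip{U_k}{\nu_k}}\le e^{\delta\sum_k\lambda(U_k)},\qquad Ee^{\ip U{\nu_k}}\le\sum_i\varpi_ie^{U_i},
\]
the second inequality being Jensen's. Legendre transformation gives
\begin{equation}\label{eq:mk}
\hat I_{\delta,N}(\nu)\ge\max\Big\{\delta\sum_k\mathcal D(\nu_k),\ \max_k\mathrm{Ent}(\nu_k)\Big\}.
\end{equation}
Stability follows, since $\mathcal D$ vanishes only at $\varpi$.

For $\nu>0$, the stationary chain with rates $Q_{ij}\psi_j/\psi_i$ has marginal $\nu$. Its entropy on $[0,\tau]$ relative to the original chain is $\mathrm{Ent}(\nu)+\tau\mathcal D(\nu)$, because the logarithmic terms in the entropy rate cancel by reversibility. Hence $\hat I_{\tau,1}(\nu)\le\mathrm{Ent}(\nu)+\tau\mathcal D(\nu)$, and lower semicontinuity extends this to all $\nu$. Given $a$ of finite cost, take $(\nu_k)$ attaining $I_{\delta,N}(a)$ and put $b=\max_k\mathrm{Ent}(\nu_k)$. Then $\ell^b(a_k)\le\mathcal D(\nu_k)$, and \eqref{eq:mk} gives $\kappa=2$.

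\emph{(f)} By contraction, $I_{\delta,N}$ and $e(\cdot;\tau)$ for the sum are the infimal convolutions of those of the summands. This preserves Assumption~\ref{a:stab}. It also gives $\ell^{b_1+b_2}(a_1+a_2)\le\ell_1^{b_1}(a_1)+\ell_2^{b_2}(a_2)$. Apply this to an optimal splitting of the sequence of averages. \hfill$\blacksquare$

\section{Proof of Lemmas~\ref{l:drift}--\ref{l:fail}}\label{app:basic}

\begin{IEEEproof}[Proof of Lemma~\ref{l:drift}]
Write $Y=Y_{n-1}$, and let $u/\delta\in\CC_{p_n}(\gamma)$ with $\gamma\le1$. Pricing a single queue shows that $u_f\le(C+1)\delta$. So every entry of $\Delta=Y_n'+u-Y$ is at most $(C+1)\delta$ in absolute value.

Let $o$ and $o'$ be the vectors of offered and used service in the frame. Then $\ip wo=\delta h_{p_n}(w)$. If $o'_{f,j}<o_{f,j}$, then $w_{f,j}\le Y_{f,j}\le C\delta$. Hence $\ip w{o-o'}\le KC^2\delta^2$. Since $o'$ vanishes where $w$ does, and $Y_{f,1}\le\sum_jw_{f,j}$, the prices $\theta=w$ give
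\[
\ip Y\Delta=\sum_fY_{f,1}u_f-\ip w{o'}\le\gamma\delta|w|_1+KC^2\delta^2 .
\]
With $c_0=3K(C+1)^2$, it follows that
\[
\|Y_n'+u\|^2\le\|Y\|^2+2\gamma\delta|w|_1+c_0\delta^2 .
\]
Also $\max_{f,j}Y_{f,j}\le|w|_1\le|Y|_1$, so $\|Y\|/\sqrt K\le|w|_1\le\sqrt K\|Y\|$. By \eqref{eq:gate}, $\|Y\|\le\bar y:=\eps^2(1+z_{n-1})$. We use $\sqrt{\bar y^2+x}\le\bar y+x/(2\bar y)$ and $\delta/\bar y\le\eps^3$.

For $\gamma=\eps^3$, this gives $\|Y_n'+u\|\le\bar y+\delta\eps^3(\sqrt K+c_0/2)\le\bar y+\delta\eps^{5/2}$.

For $\gamma=-\eta$, the function $y^2-2\eta\delta y/\sqrt K$ is maximized over $[0,\bar y]$ at $\bar y$, because $\bar y\ge2\eta\delta/\sqrt K$. Hence $\|Y_n'+u\|\le\bar y-\delta(\eta/\sqrt K-c_0\eps^3/2)\le\bar y-\delta\eps^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:fail}]
We may assume $z_n\le1$. At time $n\delta$, each flow then has at most $2\sqrt K\eps^2$ units of admitted but undelivered work.

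Under (D), stamps have density at least $\eps$. So all work with stamp at most $n\delta-d_fz_n-2\sqrt K\eps$ has been delivered by time $n\delta\le t$. Work that arrived by time $t-d_f$ has stamp at most $n\delta+2\delta-d_f$. A failure therefore requires $d_f(1-z_n)<2\delta+2\sqrt K\eps$ for some $f$.

Under (B), $W(t)\le W(n\delta)+C\delta\one\le X_n+(2\sqrt K\eps^2+C\delta)\one$, and $c(X_n)\le z_n$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{l:key}}\label{app:key}

Fix $b_0,\dots,b_F\ge0$. Write $\ell_i=\ell_i^{b_i}$, $b=\sum_ib_i$ and
\[
\Xi=\delta\sum_{k=m+1}^{m+N}\Big(\ell_0(\tilde p_k)+\sum_f\ell_f(\tilde a^f_k)\Big).
\]
By Assumption~\ref{a:reg}, it suffices to prove that
\begin{equation}\label{eq:goal}
qJ\le(1+\eps')(b+\Xi).
\end{equation}
We may assume $\Xi<\infty$ and $J>b$. Each $\ell_f$ is convex and vanishes on $[0,\mu_f]$. Since $|h_{p_k}(\theta)-h_{\tilde p_k}(\theta)|\le\eps^3|\theta|_1/2$,
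\begin{equation}\label{eq:pert}
\tilde u\in\CC_{\tilde p_k}\ \text{ and }\ 0\le u\le\tilde u+\tfrac12\eps^3\one\quad\Longrightarrow\quad u\in\CC_{p_k}(\eps^3).
\end{equation}

Let $v_k=(z_k-z_{k-1})/\delta$. Consider a frame $k$ with $v_k>\sqrt\eps$, and any $v\in(\sqrt\eps,v_k)$. The level $z=z_{k-1}+v\delta$ is infeasible. By Lemma~\ref{l:drift}(i), no admission $u$ with $u/\delta\in\CC_{p_k}(\eps^3)$ is adequate for $z$. We turn this into a cut.

\emph{Case (B).} For $\tilde u\in\CC_{\tilde p_k}$, the admission $\min\{X_k',\delta(\tilde u+\frac12\eps^3\one)\}$ leaves at most $X_{k-1}+\delta(\tilde a_k-\tilde u)^+$ waiting. By \eqref{eq:pert} it is not adequate, so
\begin{equation}\label{eq:far}
c\big((\tilde a_k-\tilde u)^+\big)>v\qquad\text{for all }\tilde u\in\CC_{\tilde p_k}.
\end{equation}
For $x\in\R^F$, let $x^\uparrow\in\R^K$ have entry $x_f$ at every hop of flow $f$. The point $\tilde a_k^\uparrow$ lies outside the closed convex set
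\[
\sum_s\tilde p_{k,s}\RR_s+\{x^\uparrow:x\ge0,\ c(x)\le v\}-\R_+^K ,
\]
since otherwise $\tilde u=(\tilde a_k-x)^+$ would contradict \eqref{eq:far}. Separation gives $\theta\ge0$ with $\ip\Theta{\tilde a_k}>h_{\tilde p_k}(\theta)+v\beta(\theta)$. Apply Lemma~\ref{l:cut} with $T=\tau_f=1/v$, use \eqref{eq:affine}, and let $v\uparrow v_k$. This yields
\begin{equation}\label{eq:B}
(J-b)v_k\delta\le\delta\ell_0(\tilde p_k)+\delta\sum_f\ell_f(\tilde a_k^f).
\end{equation}

\emph{Case (D).} Regard $a^f$ and $\tilde a^f$ as step functions of time. The admission adequate for $z$ is $u_f=\int_{U_f}(a^f+\eps)$, where $U_f=(s_{k-1}^f,\,k\delta-d_fz]$. Since $z_m=0$, \eqref{eq:pointer} shows that
\[
U_f\subset(m\delta,k\delta],\qquad\lambda_f:=|U_f|/\delta\le(1-d_fv)^+ .
\]
By \eqref{eq:pert}, the vector with entries $\delta^{-1}\int_{U_f}(\tilde a^f+\eps)$ lies outside $\CC_{\tilde p_k}$.

When $\lambda_f>0$, let $\bar a^f$ be the larger of $\mu_f$ and the mean of $\tilde a^f$ on $U_f$. Otherwise let $\bar a^f=\mu_f$. Then $\bar a^f+\eps\le(1+\eps')\bar a^f$, so some $\theta\ge0$ satisfies
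\[
(1+\eps')\sum_f\Theta_f\lambda_f\bar a^f>h_{\tilde p_k}(\theta).
\]
Put $T=1/(v-\sqrt\eps)$ and $\tau_f=(1+\eps')\lambda_fT$. For small $\eps$ we have $\eps'\le d_f\sqrt\eps$. So whenever $\lambda_f>0$,
\[
T-\tau_f\ge T(1-\lambda_f-\eps')\ge T(d_fv-\eps')\ge d_f .
\]
Thus $\tau_f\le T_f$, and Lemma~\ref{l:cut} with \eqref{eq:affine} gives
\[
J\le b+T\ell_0(\tilde p_k)+(1+\eps')T\sum_f\lambda_f\ell_f(\bar a^f).
\]
By Jensen's inequality and $\ell_f(\mu_f)=0$, we have $\delta\lambda_f\ell_f(\bar a^f)\le\int_{U_f}\ell_f(\tilde a^f)$. As $v\uparrow v_k$, the interval $U_f$ shrinks to $(s^f_{k-1},s^f_k]$. Hence
\begin{equation}\label{eq:D}
(J-b)(v_k-\sqrt\eps)\delta\le(1+\eps')\Big(\delta\ell_0(\tilde p_k)+\sum_f\int_{s^f_{k-1}}^{s_k^f}\ell_f(\tilde a^f)\Big).
\end{equation}

In either case, sum over the frames with $v_k>\sqrt\eps$. For each flow, the intervals in \eqref{eq:D} are disjoint subsets of $(m\delta,(m+N)\delta]$, so no arrival is charged twice. Since
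\[
\delta\sum_k(v_k-\sqrt\eps)^+\ge z_{m+N}-\sqrt\eps\,N\delta\ge q,
\]
both \eqref{eq:B} and \eqref{eq:D} give $(J-b)q\le(1+\eps')\Xi$. As $q\le1$, this implies \eqref{eq:goal}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{l:ret}}\label{app:ret}

For $k\in\mathbb Z$, let
\[
\xi_k=1_{\{p_k\in\BB\}}+\sum_f(a_k^f-\mu_f-\eta)^+ .
\]
If $p_k\notin\BB$, then $\mu+3\eta\one\in\CC_{p_k}(-\eta)$. Lemma~\ref{l:drift}(ii) then applies to every admission $u\le\delta(\mu+3\eta\one)$. As before, $v_k=(z_k-z_{k-1})/\delta$.

\emph{Step 1: long excursions need atypical inputs.} We claim that if $z_m=0$ and $z_k>0$ for $m<k\le n$, then
\begin{equation}\label{eq:bad}
\sum_{k=m+1}^n\xi_k\ge c_2(n-m)
\end{equation}
for a constant $c_2>0$. Since $\sum v_k\ge0$, it suffices to show that $\sum v_k\le-v_0(n-m)+c_3\sum\xi_k$ for a constant $v_0\in(0,1]$.

Under (B), let $\underline c$ be the least norm of a coordinate unit vector, and put $v_0=\min\{1,\eta\underline c\}$. For $X\ge0$ with $X\ne0$ and $s\ge0$, we have $(X-s\one)^+\le(1-s/\max_fX_f)^+X$. So $c((X-s\one)^+)\le(c(X)-s\underline c)^+$. If $\xi_k\le\eta$, then $p_k\notin\BB$, and the admission $\min\{X_k',\delta(\mu+3\eta\one)\}$ leaves at most $(X_{k-1}-\eta\delta\one)^+$ waiting. The level $(z_{k-1}-v_0\delta)^+$ is therefore feasible, and $z_k>0$ forces $v_k\le-v_0$. If $\xi_k>\eta$, the admission $u=0$ and Lemma~\ref{l:drift}(i) give $v_k\le\max\{1,c(a_k)\}\le c_3\xi_k-v_0$ for a suitable $c_3$.

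Under (D), we always have $v_k\le1+1/\min_fd_f$, because at that speed the adequate admission is zero. Choose $v_0\in(0,1]$ so that $(1+d_fv_0)(\mu_f+\eta+\eps)\le\mu_f+2\eta$ for all $f$ and all $\eps\le\eta/2$. Suppose $p_k\notin\BB$ and $v_k>-v_0$. Then the actual admission has $u_f\ge\delta(\mu_f+3\eta)$ for some $f$. Indeed, otherwise a level slightly below $z_k$ would be feasible, by continuity and Lemma~\ref{l:drift}(ii). Since $s_k^f-s^f_{k-1}\le\delta(1+d_fv_0)$, we get
\[
\int_{s_{k-1}^f}^{s_k^f}(a^f-\mu_f-\eta)^+\ge\eta\delta .
\]
For each flow these intervals are disjoint and lie in $(m\delta,n\delta]$. Counting also the frames with $p_k\in\BB$, at most $\sum\xi_k/\eta$ frames have $v_k>-v_0$. This proves the claim.

\emph{Step 2: bounded cost allows little atypical input.} Put $\alpha'=2\kappa\alpha+1$. Choose $\tau$ so that $e_f(\mu_f+\eta;\tau)\ge\alpha'+1$ for all $f$, and $e_0(\cdot;\tau)\ge\alpha'+1$ on $\BB$. Consider averages on any number $N$ of frames with $I_{\delta,N}\le2\alpha$. Assumption~\ref{a:reg} provides $b_0,\dots,b_F$ with $b+\Xi\le\alpha'$, in the notation of Appendix~\ref{app:key}. Then $\ell_0\ge1/\tau$ on $\BB$. For $a\ge\mu_f+\eta$, convexity gives $e_f(a;\tau)\ge(\alpha'+1)(a-\mu_f)/\eta$, so $\ell_f(a)\ge(a-\mu_f)/\tau$. Therefore $\delta\sum_k\xi_k\le\tau\alpha'$.

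Take $T_0>4\tau\alpha'/c_2$, which does not depend on $\eps$, and put $N^*=\lceil T_0/\delta\rceil$. Let $\bar\xi$ be the mean of $\xi_k$ over $N^*$ consecutive frames. The set $\{\bar\xi\ge c_2/4\}$ is closed, and the rate function exceeds $2\alpha$ on it. Let $\chi=\bar\xi\,1_{\{\bar\xi\ge c_2/4\}}$. The LDP upper bound, the moment bound and the Cauchy--Schwarz inequality give $E\chi\le e^{-\alpha L+o(L)}$.

\emph{Step 3: all lengths at once.} Divide the frames up to $n$ into blocks of $N^*$, counted backwards, with variables $\bar\xi_j$ and $\chi_j$. Suppose $N_n\delta\ge T_0$, and put $k=\lceil N_n/N^*\rceil\le2N_n/N^*$. By \eqref{eq:bad}, the mean of $\bar\xi_1,\dots,\bar\xi_k$ is at least $c_2/2$. So the mean of $\chi_1,\dots,\chi_k$ is at least $c_2/4$. By Fact~\ref{f:max}, this has probability at most $4E\chi/c_2$, for every $n$. \hfill$\blacksquare$

\section{Proof of Lemmas~\ref{l:off}--\ref{l:on}}\label{app:sharp}

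\begin{IEEEproof}[Proof of Lemma~\ref{l:off}]
For $\gamma>0$, let $Q_\gamma(t)=\sup_{s\le t}\{A_*(s,t]-(1+\gamma)(t-s)\}$, a stationary process. With $\omega=G/\sqrt L$,
\[
Q_\gamma(0)\le\max_{s\le u\le0}\{\omega(u)-\omega(s)-\gamma|s|\}.
\]
The right side is continuous on the space $\Omega$ of Appendix~\ref{app:ex}. If it is at least $x>0$, then $\omega$ gains at least $x+\gamma T$ on an interval of some length $T$. Fact~\ref{f:sch} thus gives the familiar single-queue bound
\begin{equation}\label{eq:single}
\liminf_{L\to\infty}-\frac1L\log P(Q_\gamma(0)\ge x)\ge\inf_{T>0}\frac{(x+\gamma T)^2}{2T^{2H}} .
\end{equation}

Let $\pi^*$ serve flow $*$ as a work-conserving queue of rate $C_*$. This flow causes a failure at time $t$ only if $W_*(t)>\zeta$ under (B), or $W_*(t-d_*)>\zeta$ under (D). Since $W_*\le Q_{C_*-1}$, the exponent of this event is at least $(1+g)^2/2$.

In a load state at depth $j-1$, the scheduler knows which child comes next. To the leaves below the node but not below that child, it offers the rate
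\[
\nu+\frac M{M-1}\big(g_j-\phi_j(r_*-1)\big)\in[0,2\nu].
\]
It offers $\nu$ to all other leaves. These rates satisfy the constraints. In a flush state it offers every leaf its maximal rate. In a stage of length $n$, a leaf accumulates at most $\nu(1-\iota)n\le(C-\nu)\iota n$, and the leaves below the chosen child accumulate nothing. So all leaves are empty at the end of every stage.

Given $t$, let $j-1$ be the depth at which the current stage started. Let $t'$ be the earlier of $t$ and the end of the load state of that stage. If $t'<0$, all leaves are empty at time $t$. Otherwise every leaf workload at time $t$ is at most
\[
\frac{M\phi_j}{M-1}\ \sup_{0\le s\le t'}\int_s^{t'}\Big(r_*-1-\frac{g_j}{\phi_j}\Big)\le\frac{M\phi_j}{M-1}\,Q_{g_j/\phi_j}(t').
\]
Here we used $\int_s^{t'}r_*\le W_*(s)+A_*(s,t']$ and $W_*\le Q_{g_j/\phi_j}$. The pair $(j,t')$ is determined by the channel, so it is independent of the arrivals. Apply \eqref{eq:single} and substitute $u=\phi_j^{1/H}T$. By \eqref{eq:g}, leaf failures have exponent at least
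\[
\inf_{u>0}\frac{(1-1/M+gu)^2}{2u^{2H}}\ge\frac{(1-1/M)^2(1+g)^2}2 .
\]
All bounds are uniform in $t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:on}]
Fix $t\ge0$. With a probability $p_*>0$ that does not depend on $t$ or $L$, a stage starts at the root at some time $t_1\in[t,t+1)$, and it and the next $N-1$ stages all have length $1$. Given this, let $P_L$ be the probability that
\begin{equation}\label{eq:chain}
\sum_j\phi_j\big(A_*(t_1+\Delta_j)-|\Delta_j|\big)>1+g+\zeta' .
\end{equation}
By independence and stationarity, we may compute $P_L$ with $t_1=0$. The event is then an open subset of $\Omega$. Whenever $xV_\phi>1+g+\zeta'$, it contains the nondecreasing path $x\operatorname{Cov}(G(\cdot),\int\phi\,dG)$, whose cost is $x^2V_\phi/2$. Hence
\[
\limsup_{L\to\infty}-\frac1L\log P_L\le\frac{(1+g+\zeta')^2}{2V_\phi}.
\]

Now condition on everything except the $N$ children picked in these stages. Because the scheduler is online, the workloads at the end of a load state do not depend on the child about to be revealed. So with probability at least $M^{-N}$, each child picked has the largest mean leaf workload among its siblings.

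Suppose all of this occurs, and suppose that $W_*\le2\zeta$ on $[t_1,t_1+N]$. Follow the mean workload of the leaves below the current node. During the $j$th load state it grows by at least
\[
\phi_j\int_{t_1+\Delta_j}r_*-(\phi_j+g_j)|\Delta_j|\ \ge\ \phi_j\big(A_*(t_1+\Delta_j)-|\Delta_j|-2\zeta\big)-g_j|\Delta_j| .
\]
It does not decrease when we pass to the child, and it loses at most $\zeta$ during the flush state. By \eqref{eq:g} and \eqref{eq:chain}, the final leaf has workload greater than $1+\zeta$ at time $t_1+N$.

So either some leaf exceeds $1+\zeta$, or $W_*(s)>2\zeta$ for some $s\in[t_1,t_1+N]$. In both cases the bounds on the service rates force failure throughout an interval of length at least $\zeta/C$ inside $[t,t+N+3]$. For flow $*$ under (D), this interval is $[s+d_*,s+2d_*]$. Therefore
\[
\int_t^{t+N+3}P(\text{failure at time }s)\,ds\ge\frac\zeta C\,p_*M^{-N}P_L
\]
for every $t$, and the lemma follows.
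\end{IEEEproof}

\end{document}
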